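\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\kc}{\overline{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\Gal}{\mathrm{Gal}(\overline{k}/k)}
\newcommand{\NE}{\overline{\mathrm{NE}}}
\newcommand{\Pic}{\mathrm{Pic}}

\begin{document}

\title[Cylinders in weak del Pezzo fibrations: short proofs]{Short proofs of Sawahara's theorems on cylinders in weak del Pezzo fibrations}
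\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Sawahara classified the minimal weak del Pezzo surfaces with non-ample anti-canonical divisor over a field of characteristic zero, and determined which minimal weak del Pezzo surfaces of Picard rank two contain a cylinder.
We give short proofs of both theorems.
The classification is read off from one quadratic identity in the Picard group, which replaces a type-by-type examination.
The absence of cylinders in degree less than $8$ follows from the same identity and an inequality obtained by differentiating the local equation of a curve.
It requires no resolution of a pencil, no log canonical pairs and no form of Corti's inequality.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec1}

Throughout, $k$ denotes a field of characteristic zero and $\kc$ its algebraic closure.
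By an {\it $\bA^s_k$-cylinder} in a variety over $k$ we mean an open subset of the form $Z\times\bA^s_k$, where $Z$ is a variety over $k$.
Much of the interest in such open sets comes from additive group actions on affine cones; see the survey \cite{CPPZ21}.

When the variety is fibered, one looks for cylinders compatible with the fibration:

\begin{definition}[\cite{DK18}]
Let $f:X\to Y$ be a dominant morphism of normal complex varieties.
A cylinder $Z\times\bA^s_{\bC}\subseteq X$ is {\it vertical} if the restriction of $f$ to it factors through the projection to $Z$.
\end{definition}

This leads to varieties over non-closed fields:

\begin{lemma}[{\cite[Lemma 3]{DK18}}]\label{generic}
In this situation, $X$ has a vertical $\bA^s_{\bC}$-cylinder exactly when the generic fiber $X_\eta$ of $f$ has an $\bA^s_{\bC(Y)}$-cylinder.
\end{lemma}

Dubouloz and Kishimoto \cite{DK18} settled the existence problem for del Pezzo fibrations, where $X_\eta$ is a del Pezzo surface of Picard rank one.
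Sawahara \cite{Saw1} went on to {\it weak del Pezzo fibrations}.
Here $f$ is projective, $X$ is $\bQ$-factorial and terminal, and $X_\eta$ is a minimal weak del Pezzo surface over $\bC(Y)$.
The purpose of this article is to give simpler proofs of his two main theorems.

The first is a classification, whose case of degree $4$ goes back to Coray and Tsfasman \cite[\S 7]{CT88}.
The notation for types is recalled in \S\S\ref{sec2-3}.

\begin{theorem}[{\cite[Theorem 1.6]{Saw1}}]\label{main1}
Let $S$ be a weak del Pezzo surface of degree $d$ over $k$, and suppose that $-K_S$ is not ample.
For $S$ to be minimal, it is necessary and sufficient that $\rho(S)=2$ and that $S$ belong to the following list:
\begin{itemize}
\item $d=8$, type $A_1$;
\item $d=4$, type $(2A_1)_<$;
\item $d=2$, type $A_1$, $A_2$ or $(4A_1)_>$;
\item $d=1$, type $2A_1$ or $2A_2$.
\end{itemize}
\end{theorem}

The second decides the existence of cylinders, whether or not $-K_S$ is ample:

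\begin{theorem}[{\cite[Theorem 1.7]{Saw1}}]\label{main2}
For a minimal weak del Pezzo surface $S$ of degree $d$ over $k$ with $\rho(S)=2$, the following hold:
\begin{enumerate}
\item There is an $\bA^1_k$-cylinder in $S$ if and only if $d=8$ and some Mori conic bundle on $S$ has a section defined over $k$.
\item There is an open subset of $S$ isomorphic to $\bA^2_k$ if and only if $d=8$ and $S(k)\neq\emptyset$.
\end{enumerate}
\end{theorem}

Together with Lemma \ref{generic} and Corollary \ref{degree} below, this gives the statement for fibrations:

\begin{cor}[{\cite[Corollary 1.8]{Saw1}}]
Let $f:X\to Y$ be a weak del Pezzo fibration whose generic fiber has degree $d$ and Picard rank greater than one.
Then $d$ divides $8$.
A vertical $\bA^1_{\bC}$-cylinder exists exactly when $d=8$ and $X_\eta$ has a Mori conic bundle with a section over $\bC(Y)$.
A vertical $\bA^2_{\bC}$-cylinder exists exactly when $d=8$ and $X_\eta$ has a $\bC(Y)$-rational point.
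\end{cor}

In \cite{Saw1}, Theorem \ref{main1} is first reduced to the $44$ types with singularities $mA_1$ or $mA_2$.
These are then examined by means of an auxiliary notion of quasi-minimality and tables of $(-1)$- and $(-2)$-curves.
We keep the reduction, and replace the examination by the equation
\[
dm(ne)^2=8,
\]
where $mA_n$ is the singularity type and $e$ is the degree of a $(-2)$-curve over the base of a conic bundle.
The converse implication becomes a comparison of two $2\times2$ determinants.

The difficulty in Theorem \ref{main2} is to exclude, for $d\le4$, a cylinder whose pencil has a base point.
Following \cite[Proposition 9]{DK18}, the proof in \cite{Saw1} resolves the pencil, produces a pair which is not log canonical, and applies Corti's inequality \cite[Theorem 3.1]{C00}.
It distinguishes whether the conic through the base point is smooth, and whether $-K_S$ is ample.
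The later generalization \cite{Saw2} uses the same method.
One can also note that such a cylinder would make $S$ rational over $k$ and invoke the non-rationality theorems of Segre, Manin and Iskovskikh, but these rest on the analysis of arbitrary birational maps from $S$ (see \cite{I96}).
We use neither result.
If $L$ is a general member of the pencil and $\mu$ is its multiplicity at the base point, then differentiating the local equation of $L$ exactly $\mu$ times gives
\[
(L^2)+\mu(K_S\cdot L)+\mu^2+\mu\le0,
\]
and two curves through the base point contradict this at once.

The device of following a degree function through repeated partial derivatives is borrowed from V\'en\'ereau's proof \cite{V11} of the Shestakov--Umirbaev inequality \cite{SU04}.
It also occurs in proofs of Izumi-type estimates; see \cite{L18}.
The restriction on the degree and the divisor $-\frac4dK_S-F$ used below go back to Iskovskikh \cite{I80,I96} and appear in \cite{Saw1} as well.
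Our treatment of conic bundles, of the pencil of a cylinder and of the easy case $d=8$ is close to \cite{DK18,Saw1}.
We include the proofs, so that no statement of those papers is assumed in proving the two theorems.

The article is arranged as follows.
In \S\ref{sec2} we state the classical facts that we use and derive the quadratic identity.
Theorem \ref{main1} is proved in \S\ref{sec3}.
Theorem \ref{main2} is proved in \S\ref{sec4}, for $d=8$ in \S\S\ref{sec4-1} and for $d<8$ in \S\S\ref{sec4-2}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec2}

\subsection{Basic facts on weak del Pezzo surfaces}\label{sec2-1}

Let $S$ be a {\it weak del Pezzo surface} over $k$, that is, a smooth projective geometrically integral surface with $-K_S$ nef and big.
Its {\it degree} is $d=(K_S^2)$.
Curves and intersection numbers are taken on $S_{\kc}$.
We call $S$ {\it minimal} if no $\Gal$-orbit of $(-1)$-curves consists of pairwise disjoint curves; an orbit with one element counts as disjoint.
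The vector space
\[
N(S):=(\Pic(S_{\kc})\otimes\bQ)^{\Gal}=\Pic(S)\otimes\bQ
\]
has dimension $\rho(S)$ and contains an ample class.
Its intersection form is therefore non-degenerate, by the Hodge index theorem.

\begin{lemma}\label{basic}
The surface $S_{\kc}$ is rational and has the following properties:
\begin{enumerate}
\item An irreducible curve of negative self-intersection is a $(-1)$-curve or a $(-2)$-curve.
\item The $(-2)$-curves have a negative definite intersection matrix, and their dual graph is a disjoint union of Dynkin diagrams of types $A$, $D$, $E$. There are none if and only if $-K_S$ is ample.
\item If $d=8$, then $S_{\kc}$ is $\bP^1_{\kc}\times\bP^1_{\kc}$, $\bF_1$ or $\bF_2$.
\item If $D$ is a divisor with $(K_S\cdot D)\le0$, then $h^0(D)\ge1+\frac12\left((D^2)-(K_S\cdot D)\right)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For rationality and (1)--(3), see \cite[\S\S 8.1, 8.2]{D12}.
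In (4), the nef divisor $-K_S$ is negative on $K_S-D$, so $h^2(D)=0$ and Riemann--Roch applies.
\end{proof}

\subsection{Mori conic bundles}\label{sec2-2}

A {\it $\bP^1$-fibration} is a $k$-morphism from a surface onto a smooth projective curve whose general geometric fiber is $\bP^1_{\kc}$.
It is a {\it Mori conic bundle} if all its geometric fibers are plane conics.
We use Mori's description of extremal rays on surfaces:

\begin{theorem}[{\cite[Chapters 1, 2]{M82}, \cite[\S III.2]{K96}}]\label{mori}
Let $V$ be a smooth projective geometrically integral surface over $k$ with $K_V$ not nef.
Then $\NE(V)$ has a $K_V$-negative extremal ray.
Every such ray has a contraction over $k$, which is one of the following: the blow-down of a $\Gal$-orbit of disjoint $(-1)$-curves; a Mori conic bundle, with $\rho(V)=2$; the map to a point, with $\rho(V)=1$.
\end{theorem}

In particular, a minimal weak del Pezzo surface with $\rho(S)\ge2$ has $\rho(S)=2$ and carries a Mori conic bundle.
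Both main theorems rest on the first assertion of the next lemma.

\begin{lemma}\label{conic}
Let $S$ be a weak del Pezzo surface with $\rho(S)=2$, let $\pi:S\to B$ be a $\bP^1$-fibration, and let $F$ be the class of a geometric fiber. Then:
\begin{enumerate}
\item $K_S$ and $F$ form a basis of $N(S)$, and every $D\in N(S)$ satisfies
\begin{equation}\label{identity}
(D^2)+(K_S\cdot D)(F\cdot D)+\frac d4(F\cdot D)^2=0.
\end{equation}
\item $\pi$ is a Mori conic bundle with exactly $8-d$ singular geometric fibers. Each of them consists of two $(-1)$-curves meeting transversally at one point.
\item If $\pi$ has a section defined over $k$, then $d=8$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $S_{\kc}$ is rational, $B_{\kc}\simeq\bP^1_{\kc}$. So all geometric fibers are linearly equivalent, and $F\in N(S)$.
As $(F^2)=0$ and $(K_S\cdot F)=-2$, the classes $K_S$ and $F$ are independent.
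For $D=-aK_S+bF$ we have
\[
(D^2)=da^2+4ab,\qquad (K_S\cdot D)=-da-2b,\qquad (F\cdot D)=2a,
\]
and \eqref{identity} follows.

(2) Some combination of $K_S$ and $F$ is ample, so no curve is orthogonal to both.
Thus $(-K_S\cdot C)\ge1$ for every component $C$ of a fiber.
Since $(-K_S\cdot F)=2$, a fiber is either integral, and then isomorphic to $\bP^1_{\kc}$, or of the form $C+C'$ with $(K_S\cdot C)=(K_S\cdot C')=-1$.
In the second case the self-intersections of $C$ and $C'$ are non-positive, and odd by adjunction.
So both are $(-1)$-curves, and $(F\cdot C)=0$ gives $(C\cdot C')=1$.
Contracting one component of each singular fiber over $\kc$ yields a Hirzebruch surface, which has degree $8$. Hence there are $8-d$ singular fibers.

(3) If $C+C'$ is a singular fiber, then $C-C'$ is orthogonal to $K_S$ and $F$, hence to $N(S)$.
But its intersection number with a section is $\pm1$.
\end{proof}

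\subsection{Types}\label{sec2-3}

In \cite{Saw1}, the {\it type} of $S$ records the degree, the Dynkin diagram of the $(-2)$-curves (the {\it singularities}), and the number of $(-1)$-curves.
The last is indicated by a subscript when the first two do not determine it.
For Theorem \ref{main1} we need only the following conventions:
\begin{itemize}
\item in degree $4$, type $(2A_1)_<$ means singularities $2A_1$ and exactly eight $(-1)$-curves;
\item in degree $2$, type $(4A_1)_>$ means singularities $4A_1$ and exactly twenty $(-1)$-curves.
\end{itemize}
The other entries of the list prescribe only the degree and the singularities.

From Du Val's classification \cite{DV34} we use a single fact, whose reason we recall:

\begin{lemma}\label{no8}
No weak del Pezzo surface of degree $1$ over $\kc$ has singularities $8A_1$.
\end{lemma}

\begin{proof}
Contracting the $(-2)$-curves gives a normal surface $w^2=u^3+a_4u+a_6$ in $\bP(1,1,2,3)$, where $a_i$ is a form of degree $i$ in the first two coordinates (see \cite[\S\S 8.3, 8.8]{D12}).
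The discriminant $4a_4^3+27a_6^2$ is a non-zero binary form of degree $12$.
Every singular point of the surface lies over a multiple root of this form.
There is at most one over each root, because a cubic polynomial has at most one multiple root.
So the surface has at most six singular points.
\end{proof}

\subsection{The pencil of a cylinder}\label{sec2-4}

Let $V$ be a smooth projective geometrically rational surface over $k$ containing a cylinder $U\simeq Z\times\bA^1_k$.
The projection to $Z$ gives a rational map $\varphi:V\dashrightarrow\overline Z$ to the smooth projective model of $Z$.
By L\"uroth's theorem $\overline Z_{\kc}\simeq\bP^1_{\kc}$, so $\varphi_{\kc}$ is given by a pencil $\fl$ without fixed components.

Choose coordinates $z$ on $\overline Z_{\kc}$ and $t$ on $\bA^1_{\kc}$, so that the function field of $V_{\kc}$ is $\kc(z,t)$.
Only finitely many curves lie outside $U_{\kc}$.
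Hence, for general $c\in\kc$, the member $L_c$ of $\fl$ over $z=c$ is the closure of $\{c\}\times\bA^1_{\kc}$.
Its normalization $\nu_c:\bP^1_{\kc}\to L_c$ extends the map $t\mapsto(c,t)$.
We write $L$ for the class of the members of $\fl$.
It is Galois-invariant, because $\varphi$ is defined over $k$.

\begin{lemma}[{cf.\ \cite[Lemma 7]{DK18}}]\label{pencil}
One of the following holds:
\begin{enumerate}
\item[(a)] $\varphi$ is a $\bP^1$-fibration with a section defined over $k$;
\item[(b)] $\fl$ has a unique base point $p$, this point is $k$-rational, and $\nu_c^{-1}(p)=\{\infty\}$ for general $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\fl$ has no base point, then $\varphi$ is a morphism, its general fiber $L_c$ is smooth and rational, and the closure of $Z\times\{0\}$ is a section.
Otherwise, a base point lies on $L_c$ and outside $U_{\kc}$, so its only preimage under $\nu_c$ is $\infty$.
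It is therefore unique, and hence Galois-invariant.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{main1}}\label{sec3}

In \S\S\ref{sec3-1} and \ref{sec3-2}, $S$ is a weak del Pezzo surface of degree $d$ over $k$ with $-K_S$ not ample.
Let $M\in N(S)$ be the sum of all $(-2)$-curves.
Then $(K_S\cdot M)=0$ and $(M^2)<0$, so $\rho(S)\ge2$.
If the singularities are $mA_1$ or $mA_2$, then $(M^2)=-2m$.

\subsection{Necessity}\label{sec3-1}

Suppose that $S$ is minimal.
By Theorem \ref{mori}, $\rho(S)=2$ and there is a Mori conic bundle $\pi:S\to B$. Let $F$ be its fiber class.

The sums over the Galois orbits of $(-2)$-curves are linearly independent by Lemma \ref{basic}(2), and they lie in the line $K_S^\perp\subset N(S)$.
So there is only one orbit, and all vertices of the dual graph have the same valence.
Since this graph is a forest, the valence is $0$ or $1$.
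Thus the singularities are $mA_n$ with $n\in\{1,2\}$, as in \cite[Lemma 3.1]{Saw1}.

The $mn$ components of $M$ have the same intersection number $e$ with $F$.
For $D=M$, the identity \eqref{identity} reads $-2m+\frac d4(mne)^2=0$, that is,
\begin{equation}\label{eight}
dm(ne)^2=8.
\end{equation}
This leaves two possibilities:
\begin{itemize}
\item $ne=2$ and $dm=2$. The singularities are $A_1$ or $A_2$ with $d=2$, or $2A_1$ or $2A_2$ with $d=1$.
\item $n=e=1$ and $dm=8$. By Lemma \ref{no8}, the singularities are $A_1$, $2A_1$ or $4A_1$, with $d=8$, $4$ or $2$ respectively.
\end{itemize}
This is the list of Theorem \ref{main1}. It remains to identify the two subscripts.

\begin{lemma}
Suppose that $n=e=1$. The number of $(-1)$-curves is $8$ if $d=4$, and $20$ if $d=2$.
\end{lemma}

\begin{proof}
The $(-2)$-curves $M_1,\dots,M_m$ are disjoint sections of $\pi_{\kc}$, and $m=8/d$.
Intersecting with $K_S$ and $F$ shows that $-\frac4dK_S=2F+M$ in $N(S)$.
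So every $(-1)$-curve $E$ satisfies
\[
2(F\cdot E)\le2(F\cdot E)+(M\cdot E)=\frac4d.
\]
For $d=4$, the $(-1)$-curves are therefore the $8$ components of the singular fibers.
For $d=2$, they are the $12$ components of the singular fibers together with some sections, which we now count.

Let $C_1,\dots,C_6$ be the components of singular fibers disjoint from $M_1$.
Contracting them gives $\bF_2$, so $M_1,F,C_1,\dots,C_6$ is a $\bZ$-basis of $\Pic(S_{\kc})$.
A class $E$ with $(F\cdot E)=1$ has the form $M_1+aF-\sum c_jC_j$, and the conditions $(E^2)=(K_S\cdot E)=-1$ become
\[
\textstyle\sum c_j^2=\sum c_j=2a-1.
\]
They say that each $c_j$ is $0$ or $1$ and that an odd number of the $c_j$ equal $1$, with $a$ then determined.
So there are $32$ such classes, and all are effective by Lemma \ref{basic}(4).

An effective divisor in one of these classes is a section plus components of fibers.
Its anti-canonical degree is $1$, and each component of a fiber contributes at least $1$.
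Hence it is either a section which is a $(-1)$-curve, or a sum $M_i+C$ with $C$ a component of a singular fiber.
Such a sum has self-intersection $-1$ exactly when $C$ meets $M_i$, which gives $4\cdot6=24$ divisors.
Divisors of either kind have negative definite support, so each is the only effective divisor in its class.
Thus $32-24=8$ sections are $(-1)$-curves, and the total is $12+8=20$.
\end{proof}

\subsection{Sufficiency}\label{sec3-2}

Suppose that $\rho(S)=2$ and that $S$ is in the list.
If $d=8$, then $S_{\kc}\simeq\bF_2$ has no $(-1)$-curve, so $S$ is minimal.

Let $d\in\{1,2,4\}$, and suppose that $E$ is the sum of a Galois orbit of $s\ge1$ disjoint $(-1)$-curves.
The pairs $(K_S,M)$ and $(K_S,E)$ have the non-zero Gram determinants
\[
\det\begin{pmatrix}d&0\\0&-2m\end{pmatrix}=-2dm,
\qquad
\det\begin{pmatrix}d&-s\\-s&-s\end{pmatrix}=-s(s+d).
\]
Both pairs are thus bases of $N(S)$, and the ratio of the determinants is a square in $\bQ$.
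Throughout the list, $2dm$ is $4$ or $16$. So $s(s+d)$ is a perfect square.
This is impossible, because
\[
s^2<s(s+1)<s(s+2)<(s+1)^2<s(s+4)<(s+2)^2.
\]
Hence $S$ is minimal, and Theorem \ref{main1} is proved. \qed

\subsection{The degree in Picard rank two}

The same identity also covers the case where $-K_S$ is ample (cf.\ \cite{I80}, \cite[Appendix A]{Saw1}):

\begin{cor}\label{degree}
A minimal weak del Pezzo surface $S$ with $\rho(S)=2$ has degree $1$, $2$, $4$ or $8$.
\end{cor}

\begin{proof}
If $-K_S$ is not ample, use \eqref{eight}.
Otherwise both edges of $\NE(S)$ are $K_S$-negative.
By Theorem \ref{mori} they are spanned by the fiber classes $F$ and $F'$ of two Mori conic bundles, and $(F\cdot F')\ne0$ by non-degeneracy.
For $D=F'$, the identity \eqref{identity} gives $d\,(F\cdot F')=8$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{main2}}\label{sec4}

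In this section, $S$ is a minimal weak del Pezzo surface of degree $d$ over $k$ with $\rho(S)=2$.
We shall establish the following:

\begin{prop}\label{prop}
With this notation:
\begin{enumerate}
\item If $d=8$ and a Mori conic bundle $\pi:S\to B$ has a section over $k$, then $S$ contains an $\bA^1_k$-cylinder. If moreover $B\simeq\bP^1_k$, then $S$ contains $\bA^2_k$.
\item If $d=8$ and $S(k)\neq\emptyset$, then there is a Mori conic bundle $S\to\bP^1_k$ with a section over $k$.
\item If $d<8$, then there is no $\bA^1_k$-cylinder in $S$.
\end{enumerate}
\end{prop}

Let us first deduce Theorem \ref{main2}.
Its two ``if'' statements follow from (1) and (2).
Conversely, let $S$ contain an $\bA^1_k$-cylinder. Then $d=8$ by (3) and Corollary \ref{degree}.
A Mori conic bundle with a section over $k$ is provided by Lemma \ref{conic}(2) in case (a) of Lemma \ref{pencil}, and by Proposition \ref{prop}(2) in case (b).
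Finally, $\bA^2_k$ is an $\bA^1_k$-cylinder with a $k$-rational point, so its presence forces $d=8$ and $S(k)\neq\emptyset$.

\subsection{The case $d=8$}\label{sec4-1}

\begin{proof}[Proof of Proposition \ref{prop}(1) and (2)]
(1) Let $\Gamma$ be the section.
By Lemma \ref{conic}(2), $\pi$ is smooth, so $S\simeq\bP(\sE)$ for the rank two vector bundle $\sE=\pi_*\sO_S(\Gamma)$.
If $\sE$ is trivial on a non-empty open subset $Z\subseteq B$, then $S$ contains $Z\times\bP^1_k$, and hence $Z\times\bA^1_k$.
When $B\simeq\bP^1_k$, we may take $Z=\bA^1_k$.

(2) Let $p\in S(k)$, and let $\pi:S\to B$ be a Mori conic bundle.
The curve $B$ has genus zero and contains the rational point $\pi(p)$, so $B\simeq\bP^1_k$.
By minimality, $S_{\kc}\not\simeq\bF_1$.
If $S_{\kc}\simeq\bF_2$, then its $(-2)$-curve is a Galois-invariant section.
If $S_{\kc}\simeq\bP^1_{\kc}\times\bP^1_{\kc}$, then $\pi_{\kc}$ is one of the two rulings, and the member of the other ruling through $p$ is a Galois-invariant section.
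\end{proof}

\subsection{The case $d<8$}\label{sec4-2}

The key step is an inequality valid on any surface as in \S\S\ref{sec2-4}.

\begin{lemma}\label{key}
In case {\rm (b)} of Lemma \ref{pencil}, let $\mu\ge1$ be the multiplicity at $p$ of a general member of $\fl$. Then
\begin{equation}\label{ineq}
(L^2)+\mu(K_V\cdot L)+\mu^2+\mu\le0.
\end{equation}
\end{lemma}

\begin{proof}
We work over $\kc$.
Let $v=-\deg_t$ be the valuation of $\kc(z,t)$ at $t=\infty$, with $v(0)=+\infty$.
Write $h_z$ and $h_t$ for the partial derivatives of $h\in\kc(z,t)$.
Expanding $h$ in powers of $t^{-1}$ with coefficients in $\kc(z)$, we see that
\begin{equation}\label{derivative}
v(h_z)\ge v(h),\qquad v(h_t)\ge v(h)+1.
\end{equation}

For a fixed $h\ne0$ and general $c$, the number $v(h)$ is the order of $\nu_c^*h=h(c,t)$ at $\infty$.
Since $\nu_c^{-1}(p)=\{\infty\}$, this is the local intersection number of $\mathrm{div}(h)$ and $L_c$ at $p$.
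Consequently:
\begin{enumerate}
\item[(i)] $v=0$ on the units of the local ring $\sO_p$, and $v\ge\mu$ on its maximal ideal.
\item[(ii)] Let $D$ be a divisor with local equation $h$ at $p$, whose support meets $U_{\kc}$ only in finitely many fibers of the projection to $Z_{\kc}$. Then a general $L_c$ does not meet $D$ away from $p$, so $v(h)=(D\cdot L)$.
\end{enumerate}

Let $f\in\sO_p$ be a local equation of a fixed member of $\fl$ of multiplicity $\mu$ at $p$.
Choose local parameters $x,y\in\sO_p$ such that the monomial $y^\mu$ occurs in the Taylor expansion of $f$; a general linear change of parameters achieves this.
Define a rational function $w$ by $dz\wedge dt=w\,dx\wedge dy$.
Then $w$ is a local equation at $p$ of the canonical divisor $\mathrm{div}(dz\wedge dt)$, which meets $U_{\kc}$ at most in the fiber over $z=\infty$.
By (i) and (ii),
\begin{equation}\label{values}
v(f)=(L^2),\qquad v(w)=(K_V\cdot L),\qquad v(x)\ge\mu.
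\end{equation}

Let $\partial=\partial/\partial y$, taken with respect to the parameters $x,y$. This derivation preserves $\sO_p$.
Writing $dx\wedge dh$ in both systems of coordinates gives
\[
\partial h=w\,(x_zh_t-x_th_z).
\]
By \eqref{derivative} and \eqref{values}, every rational function $h$ therefore satisfies
\[
v(\partial h)\ge v(h)+(K_V\cdot L)+\mu+1.
\]
Apply this $\mu$ times, starting from $f$.
As the characteristic is zero, $\partial^\mu f$ is a unit of $\sO_p$. Hence
\[
0=v(\partial^\mu f)\ge(L^2)+\mu\bigl((K_V\cdot L)+\mu+1\bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}(3)]
By Corollary \ref{degree}, $d$ divides $4$.
Suppose that $S$ contains an $\bA^1_k$-cylinder.
Lemma \ref{conic}(3) excludes case (a) of Lemma \ref{pencil}.
So we have $p$, $\mu$ and $L\in N(S)$ as in Lemma \ref{key}.

Let $F$ be the fiber class of a Mori conic bundle on $S$, and consider the integral class $F':=-\frac4dK_S-F$.
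It satisfies $(F'^2)=0$ and $(K_S\cdot F')=-2$, so $h^0(F')\ge2$ by Lemma \ref{basic}(4).
Thus each of $|F|$ and $|F'|$ has a member through $p$, possibly reducible.
A general $L_c$ is a component of neither member, and so
\[
(F\cdot L)\ge\mu,\qquad(F'\cdot L)\ge\mu.
\]
The sum of these two intersection numbers is $-\frac4d(K_S\cdot L)$ by the definition of $F'$.
Their product is $\frac4d(L^2)$ by \eqref{identity} with $D=L$.
Since $d\le4$, we obtain
\begin{align*}
0&\le\frac d4\bigl((F\cdot L)-\mu\bigr)\bigl((F'\cdot L)-\mu\bigr)\\
&=(L^2)+\mu(K_S\cdot L)+\frac d4\mu^2\\
&\le(L^2)+\mu(K_S\cdot L)+\mu^2.
\end{align*}
By \eqref{ineq}, the last expression is at most $-\mu<0$. This is a contradiction.
\end{proof}

\begin{remark}
Lemma \ref{key} also recovers \cite[Proposition 9]{DK18}: a del Pezzo surface $V$ of Picard rank one and degree $d\le4$ has no cylinder.
Such a surface has no fibration, so a cylinder would fall under case (b) of Lemma \ref{pencil}.
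Writing $L=-aK_V$ with $a\in\bQ$, we get
\[
(L^2)+\mu(K_V\cdot L)+\mu^2=d\Bigl(a-\frac\mu2\Bigr)^2+\Bigl(1-\frac d4\Bigr)\mu^2\ge0,
\]
contrary to \eqref{ineq}.
\end{remark}

\begin{remark}
Equality holds in \eqref{ineq} for the pencil of lines through a point of $\bP^2_k$.
The proof of \eqref{ineq} uses $\mu!\neq0$ in $k$, so we make no claim about the extension to positive characteristic in \cite{Saw2}.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
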